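\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The joint fourth moment of Hecke--Maass forms]{A power saving for the joint fourth moment of Hecke--Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

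\begin{abstract}
Let $f$ and $g$ be orthogonal Hecke--Maass cusp forms. Under the generalized Riemann Hypothesis and the generalized Ramanujan Conjecture, Hua, Huang and Li showed that the mean of $f^2g^2$ tends to $1$ at a logarithmic rate. We save a power of the larger spectral parameter, assume only the generalized Lindel\"of Hypothesis, and allow a test function. When the two spectral parameters are close, and in particular for the fourth moment of one form, we save essentially a square root.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question of quantum chaos is how the values of a Laplace eigenfunction with large eigenvalue are distributed. On an arithmetic surface this is also a question about $L$-functions. Let $\X=\PSL_2(\mathbb Z)\backslash\mathbb H$ be the modular surface, with the probability measure $\mathrm d\mu=\frac3\pi y^{-2}\dd x\dd y$ and the Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$. Every Hecke--Maass cusp form $f$ in this paper is real valued and satisfies
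\[
 \Delta f=(\tfrac14+t_f^2)f,\qquad t_f>0,\qquad \int_\X f^2\dd\mu=1 .
\]
According to the random wave model of Berry \cite{Berry}, such a form should look like a standard Gaussian variable when $t_f$ is large. Hua, Huang and Li \cite[Conjectures 1.1 and 1.3]{HHL} proposed that orthogonal forms should moreover look independent.

\begin{conjecture}\label{conj}
Fix $\psi\in C_c^\infty(\X)$ and positive integers $a_1,\dots,a_J$. Let $m_a$ be the $a$th moment of a standard Gaussian variable. For pairwise orthogonal Hecke--Maass cusp forms $f_1,\dots,f_J$ with $\min_j t_{f_j}\to\infty$,
\[
 \int_\X\psi f_1^{a_1}\cdots f_J^{a_J}\dd\mu=m_{a_1}\cdots m_{a_J}\int_\X\psi\dd\mu+o(1).
\]
\end{conjecture}

For one form, the second moment is quantum unique ergodicity (QUE), a theorem of Lindenstrauss \cite{Lin} and Soundararajan \cite{Sound}. Logarithmic rates were found recently by Huang, Thorner and Zenz; see \cite{HuangQUE,Zenz}. The third moment was treated by Watson \cite{Watson} and Huang \cite{HuangCubic}.

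For the fourth moment, Buttcane and Khan \cite{BK} obtained $\int f^4\dd\mu=3+O(t_f^{-\delta})$, for some $\delta>0$, under the generalized Lindel\"of Hypothesis (GLH). Without any hypothesis, Ki \cite{Ki} proved the bound $O(t_f^\eps)$, and Zhu \cite{Zhu} has now proved the asymptotic formula with a test function and an error $o(1)$.

For two forms, Hua, Huang and Li settled the case $(a_1,a_2)=(2,1)$ under GLH. The first case with a nonzero main term is $(2,2)$. Under the generalized Riemann Hypothesis (GRH) and the generalized Ramanujan Conjecture (GRC), they proved \cite[Theorem 1.6]{HHL} that orthogonal forms satisfy
\begin{equation}\label{eqn:HHL}
 \int_\X f^2g^2\dd\mu=1+O_\eps\big((\log(t_f+t_g))^{-1/4+\eps}\big).
\end{equation}
They left the case of a test function open. Analogues for holomorphic forms and for Eisenstein series are studied in \cite{HuangJoint} and \cite{Guo}.

\medskip

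The purpose of this paper is to replace the logarithm in \eqref{eqn:HHL} by a power. By GLH we shall mean the bounds
\[
 L(\tfrac12,f\times g\times u)\ll_\eps(t_f+t_g+t_u)^\eps,\qquad
 L(\tfrac12+it,f\times g)\ll_\eps(t_f+t_g+|t|)^\eps
\]
for real $t$ and Hecke--Maass cusp forms $f,g,u$, not necessarily distinct. They follow from GRH and GRC. For a $C^1$ function $\psi$ on $\X$, not necessarily of compact support, put $\|\psi\|_{C^1}=\sup(|\psi|+|\nabla\psi|)$, with the hyperbolic gradient. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume GLH. Let $f,g$ be orthogonal Hecke--Maass cusp forms with $t_f\le t_g$, and put $\gamma=\min(t_f,\,1+t_g-t_f)/t_g$. Then
\[
 \int_\X\psi f^2g^2\dd\mu=\int_\X\psi f^2\dd\mu
 +O_\eps\Big(\|\psi\|_{C^1}\,t_g^{\eps}\min\big(\gamma^{1/2},\ \gamma^{-1/2}t_g^{-1/50}\big)\Big).
\]
The error term is always $O_\eps(\|\psi\|_{C^1}t_g^{-1/100+\eps})$. In particular,
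\begin{equation}\label{eqn:main}
 \int_\X f^2g^2\dd\mu=1+O_\eps\big((t_f+t_g)^{-1/100+\eps}\big).
\end{equation}
\end{theorem}

\begin{remark}
Under GLH we have $\int\psi f^2\dd\mu=\int\psi\dd\mu+O(\|\psi\|_{C^1}t_f^{-1/2+\eps})$; see \eqref{eqn:reduce}. Thus the case $(2,2)$ of Conjecture \ref{conj} holds under GLH with a power saving. We have not removed GLH. Doing so would, on fixing $f$, give QUE with a power saving for test functions supported away from the zeros of $f$.
\end{remark}

When $t_f$ and $t_g$ are close, we can also allow $f=g$.

\begin{theorem}\label{thm:near}
Assume GLH. Let $f,g$ be Hecke--Maass cusp forms with $t_f\le t_g$ which are either equal or orthogonal, and let $\delta_{f,g}$ be $1$ or $0$ accordingly. Then
\[
 \int_\X\psi f^2g^2\dd\mu=(1+2\delta_{f,g})\int_\X\psi\dd\mu
 +O_\eps\big(\|\psi\|_{C^1}\,t_g^{-1/2+\eps}(1+t_g-t_f)^{1/2}\big).
\]
In particular, $\int\psi f^4\dd\mu=3\int\psi\dd\mu+O_\eps(\|\psi\|_{C^1}t_f^{-1/2+\eps})$.
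\end{theorem}

\begin{remark}
Thus any $\delta<1/2$ is admissible in the theorem of Buttcane and Khan, even with a test function. Since $t_f^{-1/2}$ is the size of the fluctuations in QUE \cite{Zhao}, we expect the exponent $1/2$ to be best possible for general $\psi$, but we do not prove this. We do not expect the exponent $1/100$ to be sharp.
\end{remark}

The proof of \eqref{eqn:HHL} expands $\langle f^2,g^2\rangle$ in an orthonormal basis $\{u_j\}$ of Hecke--Maass cusp forms and bounds each term $\langle f^2,u_j\rangle\langle u_j,g^2\rangle$ in absolute value. For $t_f\asymp t_g$ the resulting moment of $L$-functions is expected to decay only logarithmically. A power saving should therefore come from the signs of the periods, which Watson's formula does not see. We use that formula only once, to show that the spectral measure of a product of two forms does not concentrate at the ends of its range (Lemma \ref{lemma:mass}).

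Let $f_n$ be the normalized vector of weight $2n$ obtained from $f$ by raising or lowering. A three term recurrence expresses $f_mf_n$ approximately in terms of $f^2$, for $|m|,|n|\ll t_f^{1/2}$. Theorem \ref{thm:near} follows by expanding $\int\psi f_nf\,\overline{g_n}g$ in two ways and averaging over $n$. The idea of comparing two spectral expansions of a fourfold product is due to Bernstein and Reznikov \cite{BR}. In terms of raising operators it is the crossing equation of the conformal bootstrap \cite{KMP,Bonifacio,Adve}.

The range $t_f\asymp t_g\asymp t_g-t_f$ needs a different argument. Four plane vectors of equal length with sum zero must cancel in pairs, a fact used in \cite{Zhu}. Vectors of lengths $t_f,t_f,t_g,t_g$ may instead form a kite. We write the contribution of the kites as a quadrilinear form in microlocal lifts of the kind used by Zelditch \cite{Zelditch} and Wolpert \cite{Wolpert}. Two applications of the Cauchy--Schwarz inequality, as in Gowers's work on four term progressions \cite{Gowers}, reduce it to a convolution along a space curve, and the torsion of that curve gives the saving. This step is in the spirit of the smoothing inequalities of Bourgain \cite{Bourgain} and Christ \cite{Christ}. Those do not apply directly, because our four arguments satisfy a linear relation.

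\medskip
\textbf{Structure of this paper.}
Theorem \ref{thm:near} is proved in \S\ref{sec:near}. In \S\ref{sec:main} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:kite}, an unconditional inequality for functions on the line. That proposition is proved in \S\ref{sec:kite}.

\section{Proof of Theorem \ref{thm:near}}\label{sec:near}

Throughout \S\ref{sec:near} and \S\ref{sec:main} we assume GLH, and we take $\psi$ real with $\|\psi\|_{C^1}\le1$. The value of $\eps>0$ may change from line to line. We write $x_+=\max(x,0)$ and
\[
 T_f=(\tfrac14+t_f^2)^{1/2},\qquad S=T_f\le T=T_g,\qquad U=1+T-S,\qquad h_f=f^2-1 .
\]

We first recall some standard facts; see \cite[Chapter 2]{Bump} and \cite{Iwaniec}. Let $Y=\PSL_2(\mathbb Z)\backslash\PSL_2(\mathbb R)$, with its invariant probability measure. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(Y)$. Parametrize $\mathrm{PSO}(2)$ by $\theta\in\mathbb R/2\pi\mathbb Z$. A function on $Y$ has \emph{type} $k$ (weight $2k$) if right translation by $\theta$ multiplies it by $e^{ik\theta}$. The functions of type $0$ are the functions on $\X$. The raising and lowering operators $E^\pm$ are complex conjugate vector fields which change the type by $\pm1$, and $(E^+)^*=-E^-$. They commute with the Casimir operator $\Omega$, which equals $\Delta$ in type $0$. In type $k$,
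\begin{equation}\label{eqn:casimir}
 -E^{\mp}E^{\pm}=\Omega+k(k\pm1).
\end{equation}

We have $L^2(Y)=\mathbb C\oplus\cP\oplus\cD$. Here $\cP$ consists of the principal series, both cuspidal and Eisenstein, and $\cD$ of the discrete series. Let $P$ and $\Pi$ be the projections onto $\cP$ and $\cD$, and let $\cP_k,\cD_k$ be the subspaces of type $k$. Then $\cD_0=0$. On $\cD_k$ we have $-k^2\le\Omega\le0$, and so $\|E^\pm\|\le|k|+1$. On $\cP$ we have $\Omega\ge1/4$, and we put
\[
 D=\Omega^{1/2},\qquad D_k=(D^2+k(k+1))^{1/2}.
\]
By \eqref{eqn:casimir} there is a unitary operator $V$ on $\cP$, commuting with $D$ and mapping $\cP_k$ onto $\cP_{k+1}$, such that
\begin{equation}\label{eqn:polar}
 E^+=VD_k\ \text{ on }\cP_k,\qquad E^-=-D_kV^{-1}\ \text{ on }\cP_{k+1}.
\end{equation}
Put $f_n=V^nf$ and $\nu_n^f=(T_f^2+n(n+1))^{1/2}=\nu^f_{-n-1}$. The $f_n$ are smooth and rapidly decreasing, and
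\begin{equation}\label{eqn:ladder}
 E^+f_n=\nu^f_nf_{n+1},\qquad E^-f_{n+1}=-\nu^f_nf_n,\qquad f_{-n}=(-1)^n\overline{f_n}.
\end{equation}

We shall identify a function of $x\ge1/2$ with the corresponding function of $D$. Define $w_f(x)=e^{(x-2T_f)_+/2}$, and define the angle $\alpha_f(x)\in(0,\pi/2)$ by
\begin{equation}\label{eqn:angle}
 2T_f\cos\alpha_f(x)=\int_{-1/2}^{1/2}\min(|x+y|,\,2T_f-1)\dd y .
\end{equation}
The right side is at most $x$, and it equals $x$ for $1/2\le x\le2T_f-3/2$. Moreover
\begin{equation}\label{eqn:sin}
 \sin2\alpha_f(x)\asymp T_f^{-3/2}\min(x,T_f)\big(1+(2T_f-x)_+\big)^{1/2}.
\end{equation}
We abbreviate $\alpha=\alpha_f$ and $\beta=\alpha_g$. For $F\in\cP_0$ put $\|F\|_f=\|(\sin2\alpha_f)^{-1/2}F\|$. Then
\begin{equation}\label{eqn:norms}
 \|F\|\le\|F\|_f,\qquad\|D^{-1/2}F\|\le T_f^{-1/2}\|F\|_f,\qquad\|F\|_g\ll(T/S)^{3/4}\|F\|_f .
\end{equation}

The proof rests on three lemmas. The first contains all our arithmetic input.

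\begin{lemma}\label{lemma:mass}
If $S\ge T/2$, then $\|e^{(D-S-T)_+/2}P(fg)\|_g\ll T^\eps$. In particular, every $f$ satisfies $\|w_fh_f\|_f\ll T_f^\eps$.
\end{lemma}

\begin{lemma}\label{lemma:products}
There is an absolute constant $0<c<1/3$ with the following properties.
\begin{itemize}
\item[(i)] For $|m|,|n|\le cT_f^{1/2}$ we have $P(f_mf_n)=V^{m+n}c^f_{m,n}h_f$, where $c^f_{m,n}$ is a real function of $x$ and
\[
 c^f_{m,n}=\cos((m-n)\alpha_f)+O\Big(\frac{w_f}{1+T_f^{1/2}\sin2\alpha_f}\Big).
\]
\item[(ii)] With $m,n$ in the same range, $\sum_k\max_{m+n=k}\|\Pi(f_mf_n)\|^2\ll T_f^\eps$.
\item[(iii)] If $S\ge T/2$ and $1\le n\le N\le c(S/U)^{1/2}$, then $P(\Re f_n\overline{g_n})=q_nP(fg)$, where
\[
 q_n=(-1)^n\cos(2n\beta)+O\Big(\frac{w_g}{1+N\sin2\beta}\Big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemma:psi}
Let $F,F'\in\cP_0$ and $K=\|F\|_g\|F'\|_g\log T$.
\begin{itemize}
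\item[(a)] For $k\in\mathbb Z$ we have $\langle\psi V^kF,V^kF'\rangle=\langle\psi F,F'\rangle+O(|k|K/T)$.
\item[(b)] For $r\in\mathbb R$ we have $\langle\psi e^{ir\beta}F,F'\rangle=\langle\psi F,e^{-ir\beta}F'\rangle+O(|r|K/T)$.
\item[(c)] If $1\le N\le T^{1/2}$ and $|\eta(x)|\le(1+N\sin2\beta(x))^{-1}$, then $\langle\psi\,\eta(D)F,F'\rangle\ll K/N$.
\item[(d)] We have $\langle F,\psi\rangle\ll T^{-1/2}\|F\|_g$. For $n\ge1$ and $F''\in\cD_n$ we have
\[
 \langle\psi V^nF,F''\rangle\ll(n/T)^{1/2}\|F\|_g\|F''\| .
\]
\end{itemize}
\end{lemma}

Granting these lemmas for the moment, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:near}]
Put $\cE=\langle\psi h_f,h_g\rangle$. Since $f^2g^2=f^2+h_g+h_fh_g$, Lemmas \ref{lemma:mass} and \ref{lemma:psi}(d) give
\begin{equation}\label{eqn:reduce}
\begin{split}
 \int\psi f^2g^2\dd\mu&=\int\psi f^2\dd\mu+\cE+O(T^{-1/2+\eps}),\\
 \int\psi f^2\dd\mu&=\int\psi\dd\mu+O(S^{-1/2+\eps}).
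\end{split}
\end{equation}
As $1/S\ll U/T$, it suffices to prove that
\begin{equation}\label{eqn:near}
 \cE=2\delta_{f,g}\int\psi\dd\mu+O\big(T^\eps(U/T)^{1/2}\big).
\end{equation}
Let $N=\lfloor c(S/U)^{1/2}\rfloor$. If $S<T/2$ or $N=0$, then $U\gg T$, and \eqref{eqn:near} follows from $\|h_f\|\|h_g\|\ll T^\eps$. So we may suppose that $S\ge T/2$ and $1\le N\asymp(T/U)^{1/2}$. We shall average the identity
\begin{equation}\label{eqn:crossing}
 \Re\langle\psi f_nf,g_ng\rangle=\langle\psi\Re(f_n\overline{g_n}),fg\rangle
\end{equation}
over $1\le n\le N$. Let $\eta$ denote any function which is $O((1+N\sin2\beta)^{-1})$. By summing geometric series,
\begin{equation}\label{eqn:geometric}
 \frac1N\sum_{n=1}^N\cos^2(n\beta)=\frac12+\eta,\qquad\frac1N\sum_{n=1}^N(-1)^n\cos(2n\beta)=\eta .
\end{equation}
By Lemma \ref{lemma:mass} and \eqref{eqn:norms}, each of $w_fh_f$, $w_gh_g$ and $w_gP(fg)$ has $\|\cdot\|_g\ll T^\eps$.

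Consider the right side of \eqref{eqn:crossing}. We have $\langle f_n,g_n\rangle=\delta_{f,g}$. By Lemma \ref{lemma:products}(iii) and \eqref{eqn:geometric}, the average of $\Re(f_n\overline{g_n})$ is $\delta_{f,g}+\eta w_gP(fg)$. Also $fg=\delta_{f,g}+P(fg)$. By Lemma \ref{lemma:psi}(c) and (d), the average of the right side is therefore
\[
 \delta_{f,g}\int\psi\dd\mu+O(T^\eps/N).
\]

On the left side write $f_nf=V^nc^f_{n,0}h_f+\Pi(f_nf)$, and similarly for $g$. By Lemmas \ref{lemma:products}(ii) and \ref{lemma:psi}(d) and the Cauchy--Schwarz inequality, the terms involving $\Pi$ contribute $O(T^\eps(T^{-1/2}+N^{-1}))$ to the average. From \eqref{eqn:angle} we get
\[
 |\alpha-\beta|(\alpha+\beta)\asymp|\cos\alpha-\cos\beta|\ll U/T\ll N^{-2}.
\]
Hence $N|\alpha-\beta|\ll(1+N\beta)^{-1}$ and $1+N\sin2\alpha\asymp1+N\sin2\beta$. Lemma \ref{lemma:products}(i) now gives
\[
 c^f_{n,0}=\cos(n\beta)+\eta w_f,\qquad c^g_{n,0}=\cos(n\beta)+\eta w_g .
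\]
We apply parts (a), (c) and (b) of Lemma \ref{lemma:psi}, in this order. Since $N/T\le1/N$, we obtain
\[
 \langle\psi V^nc^f_{n,0}h_f,V^nc^g_{n,0}h_g\rangle=\langle\psi\cos^2(n\beta)h_f,h_g\rangle+O(T^\eps/N).
\]
By \eqref{eqn:geometric} and Lemma \ref{lemma:psi}(c), the average of this is $\frac12\cE+O(T^\eps/N)$. Comparing the two sides gives \eqref{eqn:near}.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:mass}}
Put
\[
 \mathcal G(t)=\frac{\prod_{\pm,\pm}|\Gamma(\frac14+\frac i2(t\pm t_f\pm t_g))|^2}
 {|\Gamma(\frac12+it_f)\Gamma(\frac12+it_g)\Gamma(\frac12+it)|^2\,L(1,\sym^2f)L(1,\sym^2g)} .
\]
Watson's formula \cite[Theorem 3]{Watson} and the Rankin--Selberg method give
\begin{gather*}
 |\langle fg,u_j\rangle|^2\ll\mathcal G(t_{u_j})\frac{|L(\frac12,f\times g\times u_j)|}{L(1,\sym^2u_j)},\\
 |\langle fg,E(\cdot,\tfrac12+it)\rangle|^2\ll\mathcal G(t)\frac{|L(\frac12+it,f\times g)|^2}{|\zeta(1+2it)|^2}.
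\end{gather*}
(A period vanishes if its integrand is odd under $z\mapsto-\bar z$.) We have $L(1,\sym^2u)\gg t_u^{-\eps}$ by \cite{HL}, and $|\zeta(1+2it)|\gg(1+|t|)^{-\eps}$. There are $O(x)$ spectral parameters within distance $2$ of any $x\ge1$. Let $\kappa$ be the spectral measure of $P(fg)$ with respect to $D$. For integers $x\ge1$, GLH and Stirling's formula give
\[
 \kappa([x-\tfrac12,x+\tfrac12])\ll\frac{(T+x)^\eps\,x\,e^{-\pi(x-S-T)_+}}{\prod_{\pm,\pm}(1+|x\pm S\pm T|)^{1/2}} .
\]
Using \eqref{eqn:sin} and $T-S\le T/2$, we find that $\int e^{(x-S-T)_+}(\sin2\beta)^{-1}\dd\kappa$ is at most $O(T^\eps)$ times
\begin{multline*}
 \sum_{x\le3T/4}\frac1{x^{1/2}(1+|x-T+S|)^{1/2}}\\
 +\sum_{3T/4<x\le2T}\frac1{(1+2T-x)^{1/2}(1+|x-S-T|)^{1/2}}
 +\sum_{x>2T}e^{-(x-2T)} .
\end{multline*}
This is $O(\log T)$ by the Cauchy--Schwarz inequality. The second assertion is the case $g=f$. \qed

\subsection{Proof of Lemma \ref{lemma:products}}
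We begin with a stability estimate for the Chebyshev recurrence. Quotients of trigonometric functions are interpreted by continuity.

\begin{lemma}\label{lemma:recurrence}
Let $N\ge1$, $\tau>0$, $0\le\vartheta\le\pi/2$ and $s\in\{0,1\}$. For $d\equiv s\pmod2$ with $|d|\le2N$, let $y_d=y_{-d}$ be vectors in a normed space. Put $e_d=y_{d+2}-2\cos(2\vartheta)y_d+y_{d-2}$, and suppose that
\[
 \|e_d\|\le\tau\max_{|j|\le d}\|y_j\|\qquad(0\le d\le2N-2).
\]
Let $y_d^*=y_s\cos(d\vartheta)/\cos(s\vartheta)$ and $B=\max_d\|y^*_d\|$. Then
\[
 \|y_d-y^*_d\|\le B\tau Ne^{N\sqrt\tau}\min(N,1/\sin2\vartheta).
\]
\end{lemma}

\begin{proof}
By induction on $d\ge0$,
\[
 y_d=y^*_d+\sum_{\substack{0\le j\le d-2\\ j\equiv s\ (2)}}\frac{\sin((d-j)\vartheta)}{\sin2\vartheta}\,e_j,
\]
where the term $j=0$ is to be halved. There are at most $N$ terms, and each coefficient is bounded by $\min((d-j)/2,1/\sin2\vartheta)$. Define $0<b\le\sqrt\tau$ by $2\cosh b=2+\tau$. The sequence $B\cosh(bd/2)$ satisfies the same identity with $\vartheta=0$ and $e_j=\tau B\cosh(bj/2)$. Comparing the two identities, we get $\|y_d\|\le B\cosh(bd/2)\le Be^{N\sqrt\tau}$ by induction. Inserting this in the sum proves the lemma.
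\end{proof}

From \eqref{eqn:casimir}, \eqref{eqn:ladder} and the Leibniz rule we obtain, for any two forms,
\begin{equation}\label{eqn:jacobi}
 (\Omega-T_f^2-T_g^2+2mn)f_mg_n=\nu^f_m\nu^g_{n-1}f_{m+1}g_{n-1}+\nu^f_{m-1}\nu^g_nf_{m-1}g_{n+1},
\end{equation}
and also
\begin{equation}\label{eqn:centre}
 E^+(f_j^2)=2\nu^f_jf_{j+1}f_j=-E^-(f_{j+1}^2).
\end{equation}
In this subsection we write $\xi=1+(x-2T)_+$, and implied constants do not depend on $c$.

In (i) and (ii) we take $g=f$, so that $T=T_f$, and we omit the superscript $f$. Both statements are trivial if $cT^{1/2}<1$. Otherwise put $N=3cT^{1/2}$. We work in the larger range
\[
 k=m+n,\qquad d=m-n,\qquad|k|,|d|\le2N,
\]
in which every $\nu$ that occurs is $T(1+O(N^2/T^2))$.

\subsubsection{The principal series}
Apply $P$ to \eqref{eqn:centre} and \eqref{eqn:jacobi}, and use \eqref{eqn:polar}. This shows that $P(f_mf_n)=V^kc_{m,n}h_f$. Here the functions $c_{m,n}=c_{n,m}$ are determined by
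\[
 c_{0,0}=1,\qquad D_{2j}c_{j,j}=2\nu_jc_{j+1,j}=D_{2j+1}c_{j+1,j+1},
\]
and by \eqref{eqn:jacobi} with $x^2$ in place of $\Omega$. These relations imply $c_{-m,-n}=c_{m,n}$, so we may suppose $k\ge0$. For $j\ge0$ we have $c_{j,j}=\prod_{0\le i<j}D_{2i}/D_{2i+1}$, which lies between $x/D_{2j}$ and $1$. Since $D_{2j}=x+O(N)$ and $x=2T\cos\alpha+O(\xi)$, it follows that
\[
 c_{j,j}=1+O(\min(1,N/x)),\qquad c_{j+1,j}=\cos\alpha+O(\xi N/T).
\]
Fix $k$ and $x$, and put $y_d=c_{m,n}(x)$ and $\vartheta=\alpha$. We have $x\ge T\sin2\alpha$, and $|\cos(d\alpha)/\cos\alpha|\le\min(|d|,1/\cos\alpha)$ for odd $d$. So for either parity of $k$,
\[
 y_d^*=\cos(d\alpha)+O\big(\xi(1+T^{1/2}\sin2\alpha)^{-1}\big).
\]
Next, $x^2/T^2-2=2\cos2\alpha+O(\xi^2/T)$. Dividing \eqref{eqn:jacobi} by $\nu_m\nu_{n-1}$, we see that Lemma \ref{lemma:recurrence} applies with $\tau\ll\xi^2/T$. (When $d=0$, the two coefficients on the right of \eqref{eqn:jacobi} are equal.) Hence
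\[
 c_{m,n}-\cos(d\alpha)\ll\xi^3e^{O(c\xi)}(1+T^{1/2}\sin2\alpha)^{-1}.
\]
For small $c$ this proves (i), in the larger range.

\subsubsection{The discrete series}
By complex conjugation we may again suppose $k\ge0$. Put $b_j=\|\Pi(f_j^2)\|$, so that $b_0=0$. Since $\|\Omega\|\le4N^2$ on $\cD_k$, Lemma \ref{lemma:recurrence} applies to $y_d=\Pi(f_mf_n)$ with $\vartheta=\pi/2$ and $\tau\ll N^2/T^2$. Thus $\tau N^2\ll c^4$. If $k=2j$, then $\|y_d^*\|=b_j$. If $k=2j+1$, then $\|y_d^*\|=|d|\|y_1\|\ll N^2T^{-1}b_j\ll c^2b_j$ by \eqref{eqn:centre}. For small $c$ we conclude that
\begin{equation}\label{eqn:discrete}
 \tfrac12b_j\le\|\Pi(f_mf_n)\|\le2b_j\quad(k=2j),\qquad
 \|\Pi(f_mf_n)\|\le\tfrac14b_j\quad(k=2j+1).
\end{equation}

Now use the identity $\|f_nf\|^2=(-1)^n\langle f_nf_{-n},f^2\rangle$. Let $\kappa$ be the spectral measure of $h_f$. For $1\le n\le N$, part (i) and Lemma \ref{lemma:mass} give
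\begin{align*}
 \|\Pi(f_nf)\|^2&=1+\int\big((-1)^nc_{n,-n}-c_{n,0}^2\big)\dd\kappa\\
 &=1+\int\big((-1)^n\cos(2n\alpha)-\tfrac12-\tfrac12\cos(2n\alpha)\big)\dd\kappa+O(T^{-1/2+\eps}).
\end{align*}
Multiply by $(-1)^n$ and sum over $2\le n\le2\lfloor cT^{1/2}\rfloor+1$. On the right the constant terms cancel, and the geometric sums are $O(1/\sin2\alpha)$. So the right side is $O(T^\eps)$ by Lemma \ref{lemma:mass}. By \eqref{eqn:discrete} the left side is at least $\frac3{16}\sum_{0\le j\le cT^{1/2}}b_j^2$. Another application of \eqref{eqn:discrete} proves (ii).

\subsubsection{Products of two forms}
Let $f$, $g$ and $N$ be as in (iii). The even sequence
\[
 y_{2n}=\tfrac12(f_ng_{-n}+f_{-n}g_n)=(-1)^n\Re(f_n\overline{g_n})
\]
satisfies, by \eqref{eqn:jacobi},
\[
 (\Omega-S^2-T^2-2n^2)y_{2n}=\nu_n^f\nu_n^gy_{2n+2}+\nu^f_{n-1}\nu^g_{n-1}y_{2n-2}.
\]
Thus $y_{2n}$ is a polynomial in $\Omega$ applied to $fg$. For $|n|\le N$, the numbers $\nu_n^f\nu_n^g$ and $S^2+2n^2$ are $T^2(1+O(U/T))$. So Lemma \ref{lemma:recurrence} applies to the values of these polynomials at $x^2$, with $\vartheta=\beta$, $B=1$ and $\tau\ll\xi^2U/T\le c^2\xi^2N^{-2}$. For small $c$ this gives (iii). \qed

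\subsection{Proof of Lemma \ref{lemma:psi}}
Let $\Psi_k=V^{-k}P\psi V^k$, a self-adjoint contraction of $\cP_0$. Multiplication by $\psi$ preserves the Sobolev space $H^1$ in each type, and $[E^+,\psi]$ is multiplication by $E^+\psi$, where $|E^+\psi|=|\nabla\psi|\le1$. By \eqref{eqn:polar} we therefore have, on the domain of $D$,
\begin{equation}\label{eqn:commutator}
 D_k\Psi_k-\Psi_{k+1}D_k=B_k,\qquad\Psi_kD_k-D_k\Psi_{k+1}=B_k^*,\qquad\|B_k\|\le1.
\end{equation}

(a) The operator $Z=\Psi_k-\Psi_{k+1}$ satisfies $D_kZ+ZD_k=B_k+B_k^*$. Differentiating $\langle Ze^{-rD_k}F,e^{-rD_k}F'\rangle$ in $r$, we get
\[
 |\langle ZF,F'\rangle|\le2\int_0^\infty\|e^{-rD_k}F\|\|e^{-rD_k}F'\|\dd r\le\|D_k^{-1/2}F\|\|D_k^{-1/2}F'\| .
\]
As $D_k\ge D$, this is at most $T^{-1}\|F\|_g\|F'\|_g$ by \eqref{eqn:norms}. Now (a) follows by telescoping.

(b) On $\cP_0\oplus\cP_0$ put $\mathsf D=\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$ and $\Psi=\Psi_0\oplus\Psi_1$. By \eqref{eqn:commutator} we have $\|[\mathsf D,\Psi]\|\le1$, and hence $\|[e^{ir\mathsf D},\Psi]\|\le|r|$. Let $\chi$ be the convolution of $(2T-1-|x|)_+$ with the indicator function of $[-1/2,1/2]$. Then $\widehat\chi(r)\ll\min(T^2,r^{-2},|r|^{-3})$, so $\int|r\widehat\chi(r)|\dd r\ll\log T$. Since $\chi$ is even, $\chi(\mathsf D)=\chi(D)\oplus\chi(D)$. By \eqref{eqn:angle}, the operator $z=\cos\beta$ equals $(2T-1-\chi(D))/2T$. Fourier inversion therefore gives
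\[
 \|[z,\Psi_0]\|\ll T^{-1}\log T.
\]
We have $\beta=\pi/2-\arcsin z$, and the $l$th Taylor coefficient of $\arcsin$ is $O(l^{-3/2})$. Also $[z^l,\Psi_0]=\sum_{i+j=l-1}z^j[z,\Psi_0]z^i$. Hence
\[
 \langle[\beta,\Psi_0]F,F'\rangle\ll\frac{\log T}T\sum_{i,j\ge0}\frac{\|z^iF\|\|z^jF'\|}{(i+j+1)^{3/2}}\ll\frac KT .
\]
The last step uses the Cauchy--Schwarz inequality and $\sum_i(i+1)^{-1/2}z^{2i}\ll1/\sin\beta$. The operators $e^{is\beta}$ preserve $\|\cdot\|_g$, so (b) follows from
\[
 [e^{ir\beta},\Psi_0]=i\int_0^re^{i(r-s)\beta}[\beta,\Psi_0]e^{is\beta}\dd s .
\]

(c) Let $\omega(\beta)=(1+N^2\sin^22\beta)^{-1/4}=\sum_{r\in\mathbb Z}\omega_re^{ir\beta}$. Over a period we have $\int|\omega'|^2\ll N$ and $\int|\omega''|^2\ll N^3$. The Cauchy--Schwarz inequality with the weight $1+r^2/N^2$ gives $\sum_r|r\omega_r|\ll N$. Write $\eta=\omega\eta_1$, so that $\eta_1\ll\omega$. By (b),
\[
 \langle\psi\,\eta F,F'\rangle=\langle\psi\,\eta_1F,\omega F'\rangle+O(NK/T)\ll\|\omega F\|\|\omega F'\|+NK/T .
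\]
This is $O(K/N)$, since $\omega^2\le(N\sin2\beta)^{-1}$ and $N^2\le T$.

(d) We have $|\langle F,\psi\rangle|\le\|D^{-1}F\|\|\nabla\psi\|\ll\|D^{-1/2}F\|$. By \eqref{eqn:polar},
\[
 |\langle V^nF,\psi F''\rangle|=|\langle V^{n+1}D_n^{-1}F,E^+(\psi F'')\rangle|\le(n+2)\|D_n^{-1}F\|\|F''\| .
\]
Both claims now follow from $D_n^2\ge2nD$ and \eqref{eqn:norms}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $f$ and $g$ be orthogonal, and put $\rho=S/T$. By \eqref{eqn:reduce} we have to bound $\cE=\langle\Psi_0h_f,h_g\rangle$. Lemma \ref{lemma:mass} and \eqref{eqn:commutator} give $\|\Psi_0h_f\|\ll S^\eps$ and $\|D\Psi_0h_f\|\le\|Dh_f\|+\|h_f\|\ll S^{1+\eps}$. Therefore
\[
 |\cE|\le\|D^{1/2}\Psi_0h_f\|\|D^{-1/2}h_g\|\ll\rho^{1/2}T^\eps .
\]
Together with \eqref{eqn:near}, this shows that $\cE\ll\gamma^{1/2}T^\eps$. That proves the theorem if $\gamma\le T^{-1/50}$ or if $T$ is bounded. From now on $T$ is large and
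\begin{equation}\label{eqn:range}
 \min(\rho,1-\rho)\gg\gamma\ge T^{-1/50}.
\end{equation}
It remains to show that $\cE\ll\gamma^{-1/2}T^{-1/50+\eps}$.

For $0<u<\pi/2$ define $v=v(u)\in(u,\pi/2)$ and $\sigma=\sigma(u)$ by
\begin{equation}\label{eqn:curve}
 \cos v=\rho\cos u,\qquad\sigma=v'(u)=\frac{\rho\sin u}{\sin v}.
\end{equation}
Then $v''=(1-\sigma^2)\cot v$, and $\sigma$ increases from $0$ to $\rho$. For $H\ge2$ and a bounded function $p$ supported in $[-1,1]$, put
\[
 \widehat p(\xi)=\int p(x)e^{-ix\xi}\dd x,\qquad
 \|p\|_H=\|p\|_{L^4(\mathbb R)}+H^{1/4}\|\widehat p\|_{L^4(\mathbb R)} .
\]
The saving comes from the next proposition, whose proof we postpone to \S\ref{sec:kite}.

\begin{proposition}\label{prop:kite}
Let $0<\rho<1$ and $H\ge2$. Let $p_\theta(x)$ and $q_\theta(x)$ be bounded measurable functions of $(\theta,x)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R$ which vanish for $|x|>1$. Put
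\[
 Q(\theta,u)=\iint_{\mathbb R^2}p_{\theta+u}(x+y)\,p_{\theta-u}(x-y)\,
 \overline{q_{\theta+v}(x+\sigma y)\,q_{\theta-v}(x-\sigma y)}\dd x\dd y .
\]
Then, with an absolute implied constant,
\begin{multline*}
 \int_0^{\pi/2}\!\int_0^{2\pi}|Q(\theta,u)|\dd\theta\dd u\\
 \ll\frac{H^{-1/12}\log H}{\rho^{1/8}(1-\rho)^{1/2}}
 \Big(\int_0^{2\pi}\|p_\theta\|_H^4\dd\theta\Big)^{1/2}\Big(\int_0^{2\pi}\|q_\theta\|_H^4\dd\theta\Big)^{1/2}.
\end{multline*}
\end{proposition}

We choose the parameters
\[
 R=\frac{S^{1/2}}{\log T},\qquad H=S^{6/25},\qquad\ell=\frac HR,\qquad\delta=T^{-1/10},\qquad J=[\delta,\tfrac\pi2-\delta].
\]
Note that $\ell<\delta$. For each $\theta$ define two functions on $Y$ by
\[
 a(\theta)=R^{-1/2}\sum_{|m|\le cS^{1/2}}e^{-m^2/R^2+im\theta}f_m,\qquad
 b(\theta)=R^{-1/2}\sum_{|m|\le cS^{1/2}}e^{-m^2/R^2+im\theta}g_m .
\]
At each point of $Y$ we shall apply the proposition to
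\begin{equation}\label{eqn:pq}
 p_\theta(x)=a(\theta+\ell x)\mathbf 1_{[-1,1]}(x),\qquad q_\theta(x)=b(\theta+\ell x)\mathbf 1_{[-1,1]}(x).
\end{equation}

\begin{lemma}\label{lemma:L4}
Uniformly in $\theta$,
\[
 \|a(\theta)\|_{L^4(Y)}\ll T^\eps,\qquad\|a'(\theta)\|_{L^4(Y)}\ll RT^\eps,\qquad\int_Y\|p_\theta\|_H^4\ll T^\eps .
\]
The same bounds hold for $b$ and $q_\theta$.
\end{lemma}

\begin{proof}
Let $I$ be a set of $L$ consecutive integers in $[-cS^{1/2},cS^{1/2}]$. Different types are orthogonal, so
\[
 \Big\|\sum_{m\in I}e^{im\theta}f_m\Big\|_{L^4(Y)}^4=\sum_k\Big\|\sum_{\substack{m,n\in I\\m+n=k}}f_mf_n\Big\|^2 .
\]
The constants occur only for $k=0$ and contribute at most $L^2$. The discrete series contribute $O(L^2T^\eps)$ by Lemma \ref{lemma:products}(ii). For each of the at most $2L$ values of $k$, Lemma \ref{lemma:products}(i) gives
\[
 \Big|\sum_{\substack{m,n\in I\\m+n=k}}c^f_{m,n}\Big|^2\ll w_f^2\min\Big(L,\frac1{\sin2\alpha}\Big)^2\le\frac{Lw_f^2}{\sin2\alpha}.
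\]
So the principal series contribute $O(L^2T^\eps)$ by Lemma \ref{lemma:mass}. Thus
\[
 \Big\|\sum_{m\in I}e^{im\theta}f_m\Big\|_{L^4(Y)}\ll L^{1/2}T^\eps,
\]
and the first two bounds follow by partial summation. Next,
\[
 \widehat{p_\theta}(\xi)=R^{-1/2}\sum_{|m|\le cS^{1/2}}e^{-m^2/R^2}\,\frac{2\sin(\ell m-\xi)}{\ell m-\xi}\,e^{im\theta}f_m .
\]
Partial summation on each block $j\le\ell m<j+1$, of length $O(R/H)$, gives
\[
 \|\widehat{p_\theta}(\xi)\|_{L^4(Y)}\ll T^\eps H^{-1/2}\sum_{|j|\le H\log T}\frac1{1+|\xi-j|}.
\]
The integral of the fourth power over $\xi\in\mathbb R$ is $O(T^\eps/H)$. This proves the third bound. The argument for $g$ is the same.
\end{proof}

For real $u_1,u_2$ put
\[
 \Lambda(u_1,u_2)=\langle\psi\,a(u_1)a(-u_1),\,b(u_2)b(-u_2)\rangle .
\]
The next lemma recovers $\cE$ from the integral of $\Lambda$ along the curve \eqref{eqn:curve}.

\begin{lemma}\label{lemma:curve}
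We have
\[
 \int_J\Lambda(u,v(u))\sqrt{1+\sigma^2}\dd u=\frac{\pi^2}{4\sqrt2}\,\cE+O(T^{-1/20+\eps}).
\]
\end{lemma}

\begin{proof}
Put
\[
 A_f(u)=\frac1R\sum_{m,n\in\mathbb Z}e^{-(m^2+n^2)/R^2+i(m-n)u}\,V^{m+n}\cos((m-n)\alpha_f)h_f ,
\]
and define $A_g$ in the same way. For $|m|,|n|\le cS^{1/2}$, Lemmas \ref{lemma:mass} and \ref{lemma:products}(i) give
\[
 \|f_mf_n-V^{m+n}\cos((m-n)\alpha)h_f\|^2\ll\mathbf 1_{m+n=0}+\|\Pi(f_mf_n)\|^2+S^{-1/2+\eps}.
\]
The other terms of $A_f$ are negligible. Terms with different $(m,n)$ are orthogonal in $L^2(Y\times[0,2\pi])$. By Lemma \ref{lemma:products}(ii) we get
\[
 \int_0^{2\pi}\|a(u)a(-u)-A_f(u)\|^2\dd u\ll\frac{T^\eps}R,\qquad\int_0^{2\pi}\|A_f(u)\|^2\dd u\ll T^\eps,
\]
and likewise for $b$ and $A_g$. On $J$ we have $v'\gg\rho\delta$. Hence we may replace $\Lambda(u,v)$ by $\langle\psi A_f(u),A_g(v)\rangle$ in the integral, with an error
\begin{equation}\label{eqn:err1}
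 O\big(T^\eps(\rho\delta R)^{-1/2}\big).
\end{equation}

Let $G(y)=e^{-R^2y^2/2}$. By Poisson summation,
\[
 \sum_{d\equiv k\ (2)}e^{-d^2/2R^2+idy}=R\sqrt{\pi/2}\sum_{j\in\mathbb Z}(-1)^{jk}G(y-j\pi).
\]
For $u\in J$, both $u$ and $v$ are at distance $\gg\rho\delta$ from $0$ and $\pi/2$. Apart from errors of norm $O(T^{-10})$, it follows that
\begin{align*}
 A_f(u)&=\sqrt{\pi/8}\sum_ke^{-k^2/2R^2}V^kG(u-\alpha)h_f,\\
 A_g(v)&=\sqrt{\pi/8}\sum_ke^{-k^2/2R^2}V^kG(v-\beta)h_g .
\end{align*}
Multiplication by $\psi$ preserves types. We remove $V^k$ by Lemma \ref{lemma:psi}(a). We then move $G(v-\beta)$ to the left by Lemma \ref{lemma:psi}(b), using $\int|r\widehat G(r)|\dd r\ll R$. Since $\sum_ke^{-k^2/R^2}=\sqrt\pi R+O(T^{-10})$, we obtain
\begin{multline*}
 \langle\psi A_f(u),A_g(v)\rangle=\frac{\pi^{3/2}}8R\,\langle\psi\,G(u-\alpha)G(v-\beta)h_f,h_g\rangle\\
 +O\big(R^2T^{-1+\eps}\|G(u-\alpha)h_f\|_g+T^{-1}\big).
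\end{multline*}
By \eqref{eqn:norms} we have $\int\|G(u-\alpha)h_f\|_g^2\dd u\ll R^{-1}\|h_f\|_g^2\ll R^{-1}\rho^{-3/2}T^\eps$. So the integral of the error term over $J$ is
\begin{equation}\label{eqn:err2}
 O\big(T^\eps\rho^{-3/4}R^{-1/2}\big).
\end{equation}
The main term contributes $\frac18\pi^{3/2}\langle\psi\,\mathfrak m(D)h_f,h_g\rangle$, where
\[
 \mathfrak m(x)=R\int_JG(u-\alpha(x))\,G(v(u)-\beta(x))\sqrt{1+\sigma(u)^2}\dd u\ll1 .
\]

Suppose that $2\delta\le\alpha(x)\le\pi/2-2\delta$. Then $x\le2S-3/2$. So $2S\cos\alpha=x=2T\cos\beta$, that is, $\beta=v(\alpha)$. We have $|v''|\le1/\delta$ on $J$, and Taylor expansion at $u=\alpha$ gives
\[
 \mathfrak m(x)=\sqrt{2\pi}+O(1/\delta R).
\]
For the remaining $x$ we have $\sin2\alpha\le4\delta$. By Lemma \ref{lemma:mass}, the corresponding spectral projection of $h_f$ has norm $O(\delta^{1/2}T^\eps)$. Hence $\|\mathfrak m(D)h_f-\sqrt{2\pi}\,h_f\|\ll T^{-1/20+\eps}$. By \eqref{eqn:range}, the errors \eqref{eqn:err1} and \eqref{eqn:err2} are smaller than this, and the lemma follows.
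\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Let $Q$ be formed from \eqref{eqn:pq}. The four indicator functions in its definition cut out exactly the square $|x|+|y|\le1$, which has area $2$. Right translation by $\theta+\ell x\in\mathrm{PSO}(2)$ fixes $\psi$ and shifts the arguments of $a$ and $b$ by $\theta+\ell x$. So for every $\theta$,
\[
 \int_Y\psi\,Q(\theta,u)=\iint_{|x|+|y|\le1}\Lambda\big(u+\ell y,\,v(u)+\ell yv'(u)\big)\dd x\dd y .
\]
By Lemma \ref{lemma:L4} we have $\Lambda\ll T^\eps$ and $\partial\Lambda/\partial u_2\ll RT^\eps$. For $|y|\le1$,
\[
 \int_J|v(u+\ell y)-v(u)-\ell yv'(u)|\dd u\le\ell^2\int_0^{\pi/2}|v''|\dd u\le\ell^2 .
\]
Also the weight $\mathbf 1_J\sqrt{1+\sigma^2}$ has variation $O(1)$, so translation by $\ell y$ changes it by $O(\ell)$ in $L^1$. Since $\ell\le R\ell^2=H^2/R$, we deduce that
\[
 \int_J\Big(\int_Y\psi\,Q(\theta,u)\Big)\sqrt{1+\sigma^2}\dd u=2\int_J\Lambda(u,v(u))\sqrt{1+\sigma^2}\dd u+O(T^\eps H^2/R).
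\]
Average this over $\theta$, and apply Lemma \ref{lemma:curve} on the right. On the left apply Proposition \ref{prop:kite} at each point of $Y$, then the Cauchy--Schwarz inequality on $Y$, and then Lemma \ref{lemma:L4}. The result is
\[
 \cE\ll T^\eps\big(\rho^{-1/8}(1-\rho)^{-1/2}H^{-1/12}+H^2R^{-1}+T^{-1/20}\big).
\]
We have $H^{-1/12}=H^2S^{-1/2}=(\rho T)^{-1/50}$. Therefore
\[
 \cE\ll(\rho(1-\rho))^{-1/2}T^{-1/50+\eps}\ll\gamma^{-1/2}T^{-1/50+\eps},
\]
as required. \qed

\section{Upper bounds for a quadrilinear form}\label{sec:kite}

It remains to prove Proposition \ref{prop:kite}. No hypothesis on $L$-functions is used here, and all implied constants are absolute.

\subsection{Ambiguity functions}
For a bounded function $p$ supported in $[-1,1]$, let
\[
 M_p(s,\omega)=\Big|\int p(x+s)\overline{p(x)}e^{-i\omega x}\dd x\Big|^2 .
\]
This is the squared modulus of the ambiguity function of $p$. It vanishes for $|s|>2$.

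\begin{lemma}\label{lemma:CS}
Let $0<\sigma<1$, and put $\lambda_1=(1-\sigma)/2$ and $\lambda_2=(1-\sigma)/2\sigma$. Suppose that $\|p_i\|_H\le1$ for $1\le i\le4$, and let
\[
 Q=\iint p_1(x+y)p_2(x-y)\overline{p_3(x+\sigma y)p_4(x-\sigma y)}\dd x\dd y .
\]
Then
\[
 (1-\sigma)\sigma^{1/2}|Q|^4\ll(\lambda_1\lambda_2)^{1/2}\iint_{\mathbb R^2}M_{p_1}(s,\omega)M_{p_4}(\lambda_1s,-\lambda_2\omega)\dd s\dd\omega .
\]
\end{lemma}

\begin{proof}
Use the variables $z=x-y$ and $w=x+\sigma y$. The arguments of $p_1$ and $p_4$ become
\[
 x_1=\frac{2w-(1-\sigma)z}{1+\sigma},\qquad x_4=\frac{(1-\sigma)w+2\sigma z}{1+\sigma},
\]
and the map $(z,w)\mapsto(x_1,x_4)$ preserves area. Put $K(z,w)=p_1(x_1)\overline{p_4(x_4)}$. Then
\[
 (1+\sigma)Q=\iint K(z,w)p_2(z)\overline{p_3(w)}\dd z\dd w .
\]
The $L^2$ norms of $p_2$ and $p_3$ are $O(1)$. Two applications of the Cauchy--Schwarz inequality give
\[
 |Q|^4\ll\int_{\mathbb R^4}K(z,w)\overline{K(z+z',w)K(z,w+w')}K(z+z',w+w')\dd z\dd w\dd z'\dd w' .
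\]
Put $s=2w'/(1+\sigma)$ and $s'=-(1-\sigma)z'/(1+\sigma)$. These are the two shifts of $x_1$, and the corresponding shifts of $x_4$ are $\lambda_1s$ and $-s'/\lambda_2$. So the last integral equals
\[
 \frac{(1+\sigma)^2}{2(1-\sigma)}\iint C_{p_1}(s,s')\overline{C_{p_4}(\lambda_1s,-s'/\lambda_2)}\dd s\dd s',
\]
where
\[
 C_p(s,s')=\int p(x)\overline{p(x+s)p(x+s')}p(x+s+s')\dd x=\frac1{2\pi}\int M_p(s,\omega)e^{i\omega s'}\dd\omega .
\]
Parseval's identity in $s'$ now gives
\[
 (1-\sigma)|Q|^4\ll\lambda_2\iint M_{p_1}(s,\omega)M_{p_4}(\lambda_1s,-\lambda_2\omega)\dd s\dd\omega .
\]
Since $\sigma^{1/2}\lambda_2=(\lambda_1\lambda_2)^{1/2}$, this is the assertion.
\end{proof}

The dilations in Lemma \ref{lemma:CS} are diagonalized by the Mellin transform. For a function $M$ on $(0,\infty)^2$ write
\[
 \widetilde M(r_1,r_2)=\int_0^\infty\!\!\int_0^\infty M(s,\omega)\,s^{-1/2+ir_1}\omega^{-1/2+ir_2}\dd s\dd\omega .
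\]

\begin{lemma}\label{lemma:mellin}
Let $\|p\|_H\le1$, and let $M$ be the restriction to $(0,\infty)^2$ of one of the four functions $M_p(\pm s,\pm\omega)$. Then
\[
 \iint_{\mathbb R^2}\frac{|\widetilde M(r_1,r_2)|^2}{(1+|r_2|)^{1/3}}\dd r_1\dd r_2\ll H^{-1/3}\log H .
\]
\end{lemma}

\begin{proof}
Clearly $M_p\ll1$. By Plancherel's theorem,
\begin{align*}
 \int M_p(s,\omega)\dd\omega&=2\pi\int|p(x+s)p(x)|^2\dd x\ll1,\\
 \int M_p(s,\omega)\dd s&=\frac1{2\pi}\int|\widehat p(\xi)\widehat p(\xi-\omega)|^2\dd\xi\ll H^{-1}.
\end{align*}
In particular $\iint M\ll1$, and so $\iint|\widetilde M|^2=4\pi^2\iint M^2\ll1$. The range $|r_2|>H$ therefore contributes $O(H^{-1/3})$. For each fixed $r_2$ we have
\begin{align*}
 \int|\widetilde M(r_1,r_2)|^2\dd r_1
 &\le2\pi\int_0^\infty\Big(\int_0^\infty M\omega^{-1/2}\dd\omega\Big)^2\dd s\\
 &\ll\int_0^\infty\Big(\int_0^1M\omega^{-1/2}\dd\omega+\int_1^\infty M\omega^{-1}\dd\omega\Big)\dd s\ll\frac{\log H}H .
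\end{align*}
In the second step we used $M\ll1$ for $\omega\le1$, and the Cauchy--Schwarz inequality for $\omega>1$. In the third we used $\int M\dd s\ll1/H$ for $\omega\le H$, and $\iint M\ll1$ for $\omega>H$. Integration over $|r_2|\le H$ completes the proof.
\end{proof}

\subsection{An oscillatory integral}
Parametrize the curve \eqref{eqn:curve} by $\varphi\in(0,\pi/2)$, where $\sigma=\rho\sin\varphi$. Then $\sin\varphi=\sin u/\sin v$, and hence $\rho\cos\varphi=\sqrt{1-\rho^2}\cot v$. Comparing with $\mathrm d\sigma/\mathrm du=(1-\sigma^2)\cot v$, we find
\begin{equation}\label{eqn:du}
 \frac{\mathrm du}{\mathrm d\varphi}=\frac{\sqrt{1-\rho^2}}{1-\sigma^2},\qquad
 \frac{\mathrm d(u+v)}{\mathrm d\varphi}=\frac{\sqrt{1-\rho^2}}{1-\sigma}.
\end{equation}

\begin{lemma}\label{lemma:osc}
Uniformly for $0<\rho<1$ and real $n,r_1,r_2$, we have
\[
 \mathcal I(n,r_1,r_2):=\int_0^{\pi/2}e^{in(u+v)}\lambda_1^{ir_1}\lambda_2^{ir_2}(\sin2\varphi)^{2/5}\dd\varphi\ll(1+|r_2|)^{-1/3}.
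\]
\end{lemma}

\begin{proof}
We may suppose $|r_2|\ge1$. Let $\Phi=n(u+v)+r_1\log\lambda_1+r_2\log\lambda_2$. By \eqref{eqn:du},
\[
 \Phi'(\varphi)=\frac{Z(\varphi)}{(1-\rho\sin\varphi)\sin\varphi},\qquad
 Z(\varphi)=n\sqrt{1-\rho^2}\sin\varphi-r_2\cos\varphi-\tfrac12\rho r_1\sin2\varphi .
\]
Thus $|\Phi'|\ge|Z|$. The Wronskian of $\sin\varphi,\cos\varphi,\sin2\varphi$ is $3\sin2\varphi$, so Cramer's rule gives
\[
 |Z|+|Z'|+|Z''|\gg|r_2|\sin2\varphi .
\]
For $0<y<1$ let $I_y$ be the interval on which $\sin2\varphi\ge y$, and put $L=y|r_2|$. We claim that $\int_{I_y}e^{i\Phi}\dd\varphi\ll L^{-1/3}$. This is trivial unless $L$ is large.

The function $Z$ is a trigonometric polynomial of degree at most $2$. So $I_y$ is a union of $O(1)$ intervals, on each of which one of $|Z|,|Z'|,|Z''|$ is $\gg L$. It follows that $|Z|\le L^{1/3}$ only on a subset of $I_y$ of measure $O(L^{-1/3})$. The rest of $I_y$ is a union of $O(1)$ intervals on which $\Phi'$ is monotonic, since $\Phi'$ is a rational function of $e^{i\varphi}$ of bounded degree. There $|\Phi'|\ge L^{1/3}$, and van der Corput's first derivative test proves the claim. Finally,
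\[
 \mathcal I(n,r_1,r_2)=\frac25\int_0^1y^{-3/5}\int_{I_y}e^{i\Phi}\dd\varphi\dd y\ll|r_2|^{-1/3}\int_0^1y^{-14/15}\dd y .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:kite}}
Put $A(\theta)=\|p_\theta\|_H$ and $B(\theta)=\|q_\theta\|_H$. Let $p_\theta^*=p_\theta/A(\theta)$ and $q^*_\theta=q_\theta/B(\theta)$, with the value $0$ when the norm vanishes. Let $Q^*$ be formed from $p^*$ and $q^*$. Then $Q=\mathcal NQ^*$, where
\[
 \mathcal N(\theta,u)=A(\theta+u)B(\theta-v)\cdot A(\theta-u)B(\theta+v).
\]
The function $u+v(u)$ takes values in $(0,\pi)$ and has derivative at least $1$. So for either sign,
\[
 \iint A(\theta\pm u)^4B(\theta\mp v)^4\dd\theta\dd u\le\int A^4\int B^4 ,
\]
and hence $\iint\mathcal N^2\le\int A^4\int B^4$. By the Cauchy--Schwarz inequality, it is enough to prove that
\begin{equation}\label{eqn:goal}
 \Big(\iint|Q^*|^2\dd\theta\dd u\Big)^2\ll\rho^{-1/2}(1-\rho)^{-2}H^{-1/3}\log H .
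\end{equation}

Put $W=(1-\sigma)\sigma^{1/2}(\sin2\varphi)^{2/5}$. Apply Lemma \ref{lemma:CS}, and split the $(s,\omega)$-plane into quadrants. This bounds $\iint|Q^*|^4W\dd\theta\dd\varphi$ by a constant times a sum of four integrals
\begin{multline*}
 \mathcal J=\int_0^{\pi/2}(\sin2\varphi)^{2/5}(\lambda_1\lambda_2)^{1/2}\\
 \times\int_0^{2\pi}\!\int_0^\infty\!\!\int_0^\infty M_{\theta+u}(s,\omega)M'_{\theta-v}(\lambda_1s,\lambda_2\omega)\dd s\dd\omega\dd\theta\dd\varphi ,
\end{multline*}
in which every $M_\theta$ and $M'_\theta$ is a function of the kind considered in Lemma \ref{lemma:mellin}. Let $m_n(r_1,r_2)$ and $m'_n(r_1,r_2)$ be the $n$th Fourier coefficients in $\theta$ of their Mellin transforms. Parseval's identity in all three variables gives
\[
 \mathcal J=\frac1{2\pi}\sum_{n\in\mathbb Z}\iint m_n(r_1,r_2)\overline{m'_n(r_1,r_2)}\,\mathcal I(n,r_1,r_2)\dd r_1\dd r_2 .
\]
By Lemma \ref{lemma:osc}, Parseval's identity in $\theta$, and Lemma \ref{lemma:mellin},
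\[
 \mathcal J\ll\int_0^{2\pi}\!\iint\frac{|\widetilde{M_\theta}|^2+|\widetilde{M'_\theta}|^2}{(1+|r_2|)^{1/3}}\dd r_1\dd r_2\dd\theta\ll H^{-1/3}\log H .
\]
On the other hand, \eqref{eqn:du} and $\sigma\le\rho$ give
\[
 \int_0^{\pi/2}\Big(\frac{\mathrm du}{\mathrm d\varphi}\Big)^2\frac{\mathrm d\varphi}W
 \ll\frac1{\rho^{1/2}(1-\rho)^2}\int_0^{\pi/2}\frac{\mathrm d\varphi}{(\sin\varphi)^{1/2}(\sin2\varphi)^{2/5}}
 \ll\frac1{\rho^{1/2}(1-\rho)^2}.
\]
The last two estimates and the Cauchy--Schwarz inequality yield \eqref{eqn:goal}. This proves Proposition \ref{prop:kite}, and with it Theorem \ref{thm:main}. \qed

\end{document}
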